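\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
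\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of invariance for twisted degrees of Wronski maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazelton and Levinson attached a twisted $\A^1$-degree to the Wronski map, and proved that its value at a separable polynomial is determined by the Galois action on the roots. We give a short and elementary proof. In characteristic other than $2$, the same invariance holds for \emph{every} nondegenerate symmetric bilinear form on the complement of the discriminant. To see this, we diagonalize the form and apply Harder's theorem to two lines in an \'etale algebra.
\end{abstract}
\maketitle

\section{Introduction}

Taking the Wronskian of $d$ polynomials of degree less than $d+m$ defines a finite morphism
\[
\Wr\colon \Gr(d,d+m)\to\P^n,\qquad n=dm.
\]
Over $\R$, its fibers can be counted with signs in more than one way. Eremenko--Gabrielov \cite{EG} used the standard orientation of the open Schubert cell, and Brazelton \cite{Bra} studied the analogous count with values in the Grothendieck--Witt ring $\GW(k)$ of a field $k$. Levinson--Purbhoo \cite{LP} multiplied the standard orientation by the sign of an equation $s$ for a divisor $Z$, the \emph{domino variety}. The degree for this \emph{character orientation} varies with the number of real roots of the Wronskian, and its computation gives a proof of the Shapiro--Shapiro conjecture.

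Brazelton--Levinson \cite{BL} recently carried the latter construction over to other fields. Their \emph{twisted degree} $\deg^s(\Wr,\rho)$ is a family of symmetric bilinear forms on $\P^n$, nondegenerate away from the discriminant locus $\Delta$. Their main result is the following.

\begin{theorem}[{\cite{BL}; see Theorem~\ref{thm:main}}]\label{thm:intro}
Suppose $k$ has characteristic $0$ or at least $d+m$. Each continuous homomorphism $\sigma\colon\Gal(k^s/k)\to\Sigma_n$ determines a class $\deg^\sigma(\Wr)\in\GW(k)$ such that
\[
\deg^s(\Wr,\rho)(w)=\deg^\sigma(\Wr)
\]
whenever the roots of $w\in(\P^n\setminus\Delta)(k)$ are permuted according to $\sigma$. Over $\R$, the signatures of the twisted and untwisted degrees are the degrees of \cite{LP} and \cite{EG}, respectively.
\end{theorem}

The purpose of this paper is to give a simpler proof. We show that the invariance is a property of the space $\P^n\setminus\Delta$, whatever form is placed on it.

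\begin{theorem}[{See Theorem~\ref{thm:general}}]\label{thm:intro-general}
Suppose $\operatorname{char}k\ne2$ and $n\ge2$, and let $\beta$ be a nondegenerate symmetric bilinear form on a vector bundle over $\P^n\setminus\Delta$. If the roots of two $k$-points $w_1,w_2$ form isomorphic Galois sets, then $\beta(w_1)\cong\beta(w_2)$.
\end{theorem}

The proof takes less than a page. Both points are characteristic polynomials of elements of one \'etale algebra $A$, and on the affine space $A$ the discriminant is a constant times a square. After diagonalizing $\beta$, we can cancel this square from the entries. This extends the form to all of $A$ outside a set of codimension at least two, and we join the two elements by two lines that miss this set.

We retain two ideas from \cite{BL}: passing to a space of roots on which the discriminant is a square up to a scalar, and moving along affine lines there. The difference lies in how the form is extended across the discriminant. Brazelton and Levinson work on the fiber product of the Grassmannian with the root space, and show that $Z$ becomes twice a divisor there. This requires $\Wr$ to be generically unramified along $Z$, which they deduce from the multiplicities of osculating Schubert cycles. They conclude by their theory of $\A^1$-chambers, using purity for the Grothendieck--Witt sheaf and the $\A^1$-connectedness of Weil restrictions. We need none of these steps. Once the twisted degree is defined, the only geometric input is the inclusion $\Wr(Z)\subseteq\Delta$, which can be read off from the Wronski matrix. We include proofs of Harder's theorem and of the existence of $\rho$, and we use no result of \cite{BL}.

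The individual ingredients are classical. Harder's theorem was applied to enriched counts by Kass--Wickelgren \cite{KW}, and counts indexed by \'etale algebras occur in \cite{KLSW,BRW}. Cancelling a square is a concrete version of the standard fact that even ramification kills the second residue of a quadratic form. Ramification along the discriminant is also central to Serre's splitting principle \cite[\S\S24, 29]{GMS} and its extension to reflection groups \cite{GH}. Those arguments start from an invariant, whereas Theorem~\ref{thm:intro-general} produces one.

\section{Background on forms and degrees}

In this section we review the one theorem on bilinear forms that we need, followed by the definition of the twisted degree.

\subsection{Forms on the affine line}

\begin{terminology}
A \emph{form} $\beta$ on a $k$-scheme is a vector bundle with a nondegenerate symmetric bilinear pairing. Its fiber at a $k$-point $y$ is written $\beta(y)$, and has a class in $\GW(k)$. The diagonal form with entries $u_1,\dots,u_r$ is written $\langle u_1,\dots,u_r\rangle$.
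\end{terminology}

The following is well known \cite[Chapter~VII]{Lam}. We recall the usual proof by Hermite reduction.

\begin{proposition}[Harder's theorem]\label{prop:harder}
If $\operatorname{char}k\neq2$, every form $\beta$ on $\A^1_k$ has a basis in which its Gram matrix is constant. In particular $\beta(0)\cong\beta(1)$.
\end{proposition}
\begin{proof}
The underlying $k[t]$-module is free, say of rank $r>0$. By induction, it suffices to find a nonzero submodule with constant invertible Gram matrix, since this splits off orthogonally. If there is a nonzero isotropic vector, choose a primitive one $x$, and choose $y$ with $\beta(x,y)=1$. Then $x$ and $y-\frac12\beta(y,y)x$ span such a submodule.

Otherwise the leading principal minors $D_1,\dots,D_r$ of every Gram matrix are nonzero. Choose a basis $x_1,\dots,x_r$ that minimizes $(\deg D_1,\dots,\deg D_r)$ lexicographically. Gram--Schmidt over $k(t)$ gives orthogonal vectors $x_i^*$ of norm $\lambda_i=D_i/D_{i-1}$, where $D_0=1$. Fix $i<r$. Subtracting a polynomial multiple of $x_i$ from $x_{i+1}$ changes no $D_j$, so we may assume that the coefficient $\mu$ of $x_i^*$ in $x_{i+1}$ has negative degree. Exchanging $x_i$ and $x_{i+1}$ replaces $\lambda_i$ by $\lambda_{i+1}+\mu^2\lambda_i$, so minimality forces $\deg\lambda_i\le\deg\lambda_{i+1}$. These degrees sum to $\deg D_r=0$. Hence the polynomial $\lambda_1=\beta(x_1,x_1)$ is a nonzero constant, and $x_1$ spans the required submodule.
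\end{proof}

\subsection{Twisted degrees}

Let $f\colon X\to Y$ be a finite morphism of smooth varieties of the same dimension. Then $f$ is flat. Put $\omega_f=\omega_X\otimes f^*\omega_Y^{-1}$. Duality for finite morphisms \cite[Chapter~III]{Har} provides a trace $\Tr\colon f_*\omega_f\to\cO_Y$, which identifies $f_*(\cL^{-1}\otimes\omega_f)$ with the dual of $f_*\cL$ for every line bundle $\cL$. Where $f$ is \'etale, $\omega_f$ is canonically trivial and $\Tr$ is the ordinary trace.

\begin{definition}[{\cite[\S3.3]{BL}}]\label{def:degree}
Let $D$ be an effective divisor on $X$ with equation $s\in H^0(\cO(D))$. A \emph{$D$-orientation} of $f$ is an isomorphism $\rho\colon\cL^{\otimes2}\to\omega_f(-D)$ for some line bundle $\cL$. The \emph{twisted degree} $\deg^s(f,\rho)$ is the pairing
\[
f_*\cL\times f_*\cL\to\cO_Y,\qquad (x,y)\mapsto\Tr\big(s\,\rho(x\otimes y)\big),
\]
restricted to $Y\setminus f(D)$. It is a form there, because $s\rho\colon\cL^{\otimes2}\to\omega_f$ is an isomorphism away from $D$. When $D=0$ and $s=1$, we speak of an \emph{orientation} and of the \emph{untwisted degree}.
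\end{definition}

\section{Forms on the complement of the discriminant}

This section contains the whole of the invariance argument. Throughout it, $\operatorname{char}k\ne2$ and $n\ge2$.

\begin{notation}
We regard $\P^n$ as the space of nonzero polynomials in $z$ of degree at most $n$, up to scalar, with a drop in degree counted as a root at $\infty$. The monic polynomials of degree $n$ form a chart $\A^n$. The polynomials with a multiple root form an irreducible hypersurface $\Delta$, cut out on $\A^n$ by the discriminant $f_\Delta=\prod_{i<j}(t_i-t_j)^2$, where the $t_i$ are the roots.

The zero scheme in $\P^1$ of a point $w\in(\P^n\setminus\Delta)(k)$ is $\Spec A_w$ for an \'etale $k$-algebra $A_w$ of degree $n$. For monic $w$ of degree $n$, we have $A_w=k[z]/(w)$. By Galois theory, a continuous homomorphism $\sigma\colon\Gal(k^s/k)\to\Sigma_n$ also determines an \'etale algebra $A_\sigma$. The roots of $w$ can be numbered so that the Galois group acts by $\sigma$ exactly when $A_w\cong A_\sigma$. We then say that $w$ has \emph{type} $\sigma$.
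\end{notation}

Note that $f_\Delta$ is irreducible as a polynomial in the coefficients. Indeed, a nonconstant factor is symmetric in the roots, so it is a scalar times $\prod_{i<j}(t_i-t_j)^e$ with $e\in\{1,2\}$. For $e=1$ this product is not symmetric, since $\operatorname{char}k\neq2$.

\begin{theorem}[Fiber invariance]\label{thm:general}
Let $\beta$ be a form on $\P^n\setminus\Delta$ or on $\A^n\setminus\Delta$. If $w_1,w_2$ are $k$-points with $A_{w_1}\cong A_{w_2}$, then $\beta(w_1)\cong\beta(w_2)$.
\end{theorem}
\begin{proof}
Forms over $\F_q$ are classified by rank and determinant, so extending scalars to $\bigcup_j\F_{q^{3^j}}$ is a bijection on isometry classes. We may therefore assume that $k$ is infinite. After a change of coordinate on $\P^1$, we may also assume that $w_1,w_2\in\A^n$.

\emph{Step 1: diagonalize.} Choose an orthogonal basis of $\beta$ at the generic point. It is a basis over some open set $\{f_\Delta h\neq0\}\subseteq\A^n$, where $h$ is a polynomial not divisible by $f_\Delta$. The diagonal entries are units on this set. As $f_\Delta$ is irreducible, we get
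\begin{equation}\label{eqn:diagonal}
\beta\cong\langle f_\Delta^{e_1}u_1,\dots,f_\Delta^{e_r}u_r\rangle\quad\text{on }\{f_\Delta h\neq0\},
\end{equation}
where $e_i\in\Z$ and the $u_i$ are units on $\{h\ne0\}$.

\emph{Step 2: cancel squares.} View the algebra $A=A_{w_1}$ as an $n$-dimensional affine space over $k$, and let $\chi\colon A\to\A^n$ send an element to its characteristic polynomial. Over $\overline k$ this is the map $(t_i)\mapsto\prod(z-t_i)$, so its fibers are finite. Fix a basis of $A$. Let $c\in k^\times$ be the determinant of the trace form in this basis, and let $\delta(a)$ be the determinant of the vectors $1,a,\dots,a^{n-1}$. We have the familiar polynomial identity
\begin{equation}\label{eqn:square}
f_\Delta(\chi(a))=\det\big(\Tr_{A/k}(a^{i+j})\big)_{0\le i,j<n}=c\,\delta(a)^2.
\end{equation}
Consider the two forms
\[
\chi^*\beta\ \text{ on }\{\delta\ne0\},\qquad\qquad
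\chi^*\langle c^{e_1}u_1,\dots,c^{e_r}u_r\rangle\ \text{ on }\{h\circ\chi\ne0\}.
\]
By \eqref{eqn:diagonal} and \eqref{eqn:square}, dividing the $i$-th basis vector by $\delta^{e_i}$ identifies them on the overlap. So they glue to a form $\widetilde\beta$ on $A\setminus B$, where $B=\chi^{-1}\{f_\Delta=h=0\}$. Since $f_\Delta$ and $h$ are coprime, $\dim B\le n-2$.

\emph{Step 3: draw two lines.} For $j=1,2$, let $a_j$ be the image of $z$ under an isomorphism $k[z]/(w_j)\cong A$. Then $\chi(a_j)=w_j$, so $\delta(a_j)\neq0$ and $a_j\notin B$. The cone over $B$ with vertex $a_j$ has dimension at most $n-1$. Since $k$ is infinite, some $k$-point $b\in A$ lies on neither cone. Both lines $t\mapsto(1-t)a_j+tb$ then avoid $B$. Applying Proposition~\ref{prop:harder} to each gives
\[
\beta(w_1)=\widetilde\beta(a_1)\cong\widetilde\beta(b)\cong\widetilde\beta(a_2)=\beta(w_2).\qedhere
\]
\end{proof}

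\begin{notation}\label{nota:value}
We write $\beta^\sigma\in\GW(k)$ for the common value of $\beta$ at the points of type $\sigma$. If $k$ is infinite, such points exist: take $\chi(a)$ for any $a\in A_\sigma$ with $\delta(a)\ne0$. If $k=\F_q$, there may be none. In general we then form the value for $A_\sigma\otimes_k k'$ over $k'=\bigcup_j\F_{q^{3^j}}$, and let $\beta^\sigma$ be the unique class over $k$ that extends to it. In either case $\beta(w)=\beta^\sigma$ for every $k$-point $w$ of type $\sigma$.
\end{notation}

\section{The Wronski map and the domino variety}

It remains to check that Definition~\ref{def:degree} applies to the Wronski map and yields a form on $\P^n\setminus\Delta$. The facts in this section are known (see \cite{LP} and \cite[\S4]{BL}), and we give direct proofs.

\begin{notation}
Let $d,m$ be positive integers with $n=dm\ge2$, and let $k$ have characteristic $0$ or at least $d+m$. In particular $\operatorname{char}k\ne2$. Let $W$ be the space of polynomials of degree less than $d+m$, and let $X=\Gr(d,W)$. Points in this section are geometric points.
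\end{notation}

\subsection{The Wronski map}

Every $V\in X$ has a basis of monic polynomials $f_1,\dots,f_d$ of degrees $\nu_1<\dots<\nu_d$, and $\nu_j\le m+j-1$. The Wronskian $\det\big(f_j^{(i-1)}\big)$ has leading term
\begin{equation}\label{eqn:leading}
\prod_{i<j}(\nu_j-\nu_i)\cdot z^{\sum_j(\nu_j-j+1)},
\end{equation}
whose Vandermonde coefficient is nonzero by the assumption on $k$. The coefficients of the Wronskian are linear in the Pl\"ucker coordinates. Thus we obtain a morphism $\Wr\colon X\to\P^n$ with $\Wr^*\cO(1)=\cO_X(1)$.\footnote{Using Hasse derivatives, as in \cite{BL}, divides the Wronskian by the unit $1!\,2!\cdots(d-1)!$ and gives the same morphism.} It is finite because $\cO_X(1)$ is ample. Since $\omega_X\cong\cO_X(-d-m)$, we have
\begin{equation}\label{eqn:omega}
\omega_{\Wr}\cong\cO_X\big((d-1)(m-1)\big).
\end{equation}
By \eqref{eqn:leading}, the preimage of the chart $\A^n$ is the open Schubert cell $X^\circ\cong\A^n$ on which $\nu_j=m+j-1$ for all $j$.

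\subsection{The domino variety}

\begin{definition}[{\cite{LP}}]
For $t\in\P^1$, let $F(t)\subseteq W$ be the $(m+1)$-dimensional space of polynomials vanishing to order at least $d-1$ at $t$. For $t=\infty$, these are the polynomials of degree at most $m$. The (vertical) \emph{domino variety} is the reduced subvariety
\[
Z=\{V\in X:\dim(V\cap F(t))\ge2\text{ for some }t\in\P^1\}.
\]
By counting dimensions, the condition at $t$ is equivalent to $V+F(t)\ne W$.
\end{definition}

\begin{lemma}\label{lem:over}
If $V+F(t)\neq W$, then $t$ is a multiple root of $\Wr(V)$. Hence $\Wr(Z)\subseteq\Delta$.
\end{lemma}
\begin{proof}
For finite $t$, the hypothesis says that the first $d-1$ rows of the Wronski matrix are dependent at $t$. The Wronskian and its derivative are both determinants containing these rows, so both vanish at $t$. For $t=\infty$, the hypothesis gives $\nu_1\le m-1$ and $\nu_2\le m$, so \eqref{eqn:leading} has degree at most $n-2$.
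\end{proof}

The next lemma is needed only to know that the twisted degree exists. Like \cite[\S4.3]{BL}, we use an incidence correspondence, but we choose the one that computes the degree of a Chow form. Its class is a single Chern class, so the Kempf--Laksov formula is not required.

\begin{lemma}\label{lem:orientation}
The variety $Z$ is a divisor, and $\Wr$ admits a $Z$-orientation.
\end{lemma}
\begin{proof}
If $d=1$, then $Z$ is empty and $\omega_{\Wr}$ is trivial, so let $d\ge2$. The spaces $F(t)$ form a bundle $F\cong\cO(1-d)^{\oplus(m+1)}$ on $\P^1$, so $W/F$ has rank $d-1$ and degree $(d-1)(m+1)$. Let $P$ be the projective bundle of pairs $(t,H)$, where $H\supseteq F(t)$ is a hyperplane in $W$. It has dimension $d-1$, and the line bundle $M=W/H$ satisfies $\int_Pc_1(M)^{d-1}=\deg(W/F)$.

Let $S$ be the tautological subbundle on $X$, and let $I\subseteq X\times P$ be the zero scheme of $S\to M$, that is, the locus where $V\subseteq H$. Its image in $X$ is $Z$. It is a Grassmann bundle over $P$, hence is integral of codimension $d$ and dimension $n-1$. Therefore $[I]=c_d(S^\vee\otimes M)=\sum_ic_i(S^\vee)c_1(M)^{d-i}$, which pushes forward to $(d-1)(m+1)\,c_1(\cO_X(1))$ on $X$. As this class is nonzero, $Z$ is a divisor and $I\to Z$ is generically finite, say of degree $e$. Writing $\cO_X(Z)\cong\cO_X(\ell)$, we have $e\ell=(d-1)(m+1)$.

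Since $\Wr$ is finite, Lemma~\ref{lem:over} gives $\Wr(Z)=\Delta$. So for general $V\in Z$, the Wronskian has only one multiple root $t$. By the same lemma, the fiber of $I$ over $V$ is the projective space of hyperplanes containing $V+F(t)$. Being finite, it is one point. Thus $e$ is $1$ or a power of the characteristic, and in particular is odd. Hence $\ell\equiv(d-1)(m-1)\pmod2$, and $\omega_{\Wr}(-Z)$ is a square by \eqref{eqn:omega}.
\end{proof}

\section{Twisted degrees of Wronski maps}

We can now deduce the theorem of Brazelton and Levinson, including its statements about real degrees.

\begin{notation}
Fix an equation $s$ for $Z$ and a $Z$-orientation $\rho$ of $\Wr$. If $d$ or $m$ is odd, then $\Wr$ also has an orientation by \eqref{eqn:omega}, and we fix one. Otherwise we fix an orientation of the restriction $X^\circ\to\A^n$. We call the resulting form on $\P^n$ or $\A^n$ the \emph{untwisted degree} of the Wronski map. Each of these choices is unique up to a scalar.
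\end{notation}

\begin{theorem}[{\cite[\S5.2]{BL}}]\label{thm:main}
Let $d,m\ge0$ and $n=dm$, and suppose $k$ has characteristic $0$ or at least $d+m$.
\begin{enumerate}
\item Each continuous homomorphism $\sigma\colon\Gal(k^s/k)\to\Sigma_n$ determines a class $\deg^\sigma(\Wr)\in\GW(k)$ that equals $\deg^s(\Wr,\rho)(w)$ for every $w\in(\P^n\setminus\Delta)(k)$ of type $\sigma$.
\item The untwisted degree has the same value at all $k$-points, whatever their type.
\item Let $k=\R$. After replacing $s$ by $-s$ if necessary, the signature of $\deg^\sigma(\Wr)$ is, for every $\sigma$, the degree for the character orientation of \cite{LP}. The signature of the untwisted degree is the degree of \cite{EG}, which is defined up to sign.
\end{enumerate}
\end{theorem}
\begin{proof}
If $n\le1$, then $\Wr$ is an isomorphism, $Z$ is empty, and both degrees are constant forms of rank one. So assume $n\ge2$.

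(1) By Lemmas~\ref{lem:over} and~\ref{lem:orientation}, $\beta=\deg^s(\Wr,\rho)$ is a form on $\P^n\setminus\Delta$. Apply Theorem~\ref{thm:general}, and set $\deg^\sigma(\Wr)=\beta^\sigma$ as in Notation~\ref{nota:value}.

(2) Any two $k$-points of $\A^n$ or $\P^n$ lie on an affine line, so this follows from Proposition~\ref{prop:harder}.

(3) Over $X^\circ\cong\A^n$, trivialize $\cL$, and trivialize $\omega_{\Wr}$ using coordinates on the source and target. Then $s\rho$ is multiplication by a polynomial $\Phi$ generating the ideal of $Z\cap X^\circ$. The real points of $\A^n$ of type $\sigma$ form a nonempty open set, so we may choose one, $w$, over which $\Wr$ is \'etale. Our trivialization of $\omega_{\Wr}$ differs there from the canonical one by the Jacobian $J=\Jac(\Wr)$, so
\[
\beta(w)=\sum_{x\in\Wr^{-1}(w)}\Tr_{\R(x)/\R}\big\langle\Phi(x)/J(x)\big\rangle.
\]
Nonreal points contribute hyperbolic planes, so the signature is $\sum_{x\text{ real}}\sgn\big(\Phi(x)J(x)\big)$. This is the topological degree for the standard orientation of $X^\circ(\R)$ multiplied by $\sgn\Phi$. Up to one global sign, that is the definition of the character orientation. For the untwisted degree, the same computation applies with $\Phi$ a nonzero constant. It gives $\pm\sum_{x\text{ real}}\sgn J(x)$, the degree of \cite{EG}.
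\end{proof}

\section{Examples}

We close by illustrating the proof of Theorem~\ref{thm:general} and its scope.

\begin{example}
For $\Gr(2,4)$, Brazelton and Levinson find that the twisted degree has the class of $\langle3,f_\Delta\rangle$, up to a scalar \cite[\S6.1]{BL}. For this diagonal form we can take $h=1$ in Step~1. Then $B$ is empty, and $\widetilde\beta$ is the constant form $\langle3,c\rangle$, where $c$ is the discriminant of the algebra $A_\sigma$.
\end{example}

\begin{example}
Let $f$ be any finite morphism from a smooth $n$-dimensional variety to $\P^n$ or $\A^n$, with a $D$-orientation for an effective divisor $D$ lying over $\Delta$. If $\operatorname{char}k\neq2$, Theorem~\ref{thm:general} shows that its twisted degree at $w$ is determined by $A_w$. In contrast to \cite[\S3.4]{BL}, the divisor $D$ may have components in the ramification locus of $f$.
\end{example}

\begin{example}
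Theorem~\ref{thm:general} fails in characteristic $2$. There the discriminant of $z^2+az+b$ is $a^2$, so $\langle a\rangle$ is a form on $\A^2\setminus\Delta$. If $u\in k$ is not a square, this form has nonisometric fibers at the split polynomials $z^2+z$ and $z^2+uz$.
\end{example}

\end{document}
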